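\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\coh}{\Sigma_{\mathrm{coh}}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{The balance between entropy production and correlation production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed many-body system conserves its entropy, although its parts behave irreversibly. Li proposed that the entropy produced is the correlation built up between the parts. For an open system this is known to fail when the bath is counted as one part. The proposed repair, which counts every bath mode separately, has rested on numerics and order-of-magnitude estimates. Here we prove the correct balance. Divide a bath of independent units into blocks in any way. Then the entropy production equals the total correlation among the system and the blocks, plus an explicit coherent term, plus a non-negative remainder. The remainder is at most a universal constant times the sum of the squared coupling weights of the blocks, and this order is optimal. The system may be interacting, driven and strongly coupled, and the bath may consist of fermions, bosons, spins or colliding ancillas, in thermal or non-thermal states. For an isolated hard-sphere gas we prove that the entropies of the marginals converge with a power rate, for as long as the Boltzmann solution is regular. The total correlation per particle therefore follows Boltzmann's entropy increase, while a random sample of logarithmically many particles contains vanishing correlation.
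\end{abstract}

\section{Introduction}

Consider a quantum dot between a hot lead and a cold lead. Heat flows through the dot, and entropy is produced at a steady rate. Yet the dot and the leads together evolve unitarily, so their total entropy is fixed. A gas expanding in a closed vessel raises the same question: where is the produced entropy to be found?

Following a line of thought that goes back to Jaynes \cite{Jaynes} and to Esposito, Lindenberg and Van den Broeck \cite{ELV}, Li \cite{Li} answered that it is correlation. For open systems he identified the entropy production with the system-bath mutual information. The derivation linearizes the bath entropy around the initial state, and the validity of that step was left as an open problem. For a colliding gas he identified the entropy increase with the correlation between particles, taking the Boltzmann equation as exact for the one-particle marginal.

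Ptaszy\'nski and Esposito \cite{PE19} then showed that the first identification fails in general. The mutual information is at most twice the logarithm of the system dimension, while the entropy production can grow without limit. They proposed that, for a large bath, the missing part is the correlation \emph{between the bath modes}. Their evidence was a simulation of a noninteracting level and an order-of-magnitude estimate. They left open whether the statement holds generally, and mentioned repeated interactions as a doubtful case. The decomposition has since been studied in further quadratic models \cite{CB,PE23,Usui}. We know of no general proof or error bound.

We settle this question for a finite-dimensional system coupled to independent bath units (see Sec.\,2). The proposal of Ref.\,\cite{PE19} holds for every interacting impurity between fermionic leads of finite bandwidth, with error $O(1/N)$ for $N$ modes. In general it needs one more term, which is the part of the entropy production that can be undone by acting on the units separately. Moreover, the bath need not be resolved into single modes: blocks of any size $o(N)$ give the same answer. An example shows that neither the extra term nor the smallness of the blocks can be dropped.

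For the colliding gas (see Sec.\,3), Deng, Hani and Ma \cite{DHM1,DHM2} have extended Lanford's derivation of the Boltzmann equation \cite{Lanford} to long times. Their convergence is in $L^1$, which does not control entropy. We upgrade it to convergence of entropy for all the marginals they treat. This gives Li's second identification with a rate, and shows that small random samples of the gas do not reveal the correlation.

We set $\hbar=k_{\mathrm B}=1$. The von Neumann or Gibbs entropy is $S[\cdot]$, and the relative entropy is $D(\cdot\|\cdot)$.

\section{The correlation balance in open systems}

We first define the quantities in the balance and prove it. Then we apply it to the usual baths, and test its sharpness on a dephasing model.

\subsection{Entropy production and the correlation between blocks}

A finite-dimensional system is coupled to units $k=1,\dots,N$. The initial state is $\rho(0)=\rho_{\mathrm S}(0)\otimes\bigotimes_k\gamma_k$. In the interaction picture of the units, the Hamiltonian is
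\begin{equation}
H(s)=H_{\mathrm S}(s)+\sum_k V_k(s),\qquad V_k(s)=\sum_\nu A_{k\nu}(s)B_{k\nu}(s).
\end{equation}
The sums are finite and the time dependence is piecewise continuous. The Hermitian operators $A_{k\nu}$ act on the system and have norm at most one. The Hermitian operators $B_{k\nu}$ act on unit $k$. We take $\tr[\gamma_kB_{k\nu}]=0$, since a mean value can be moved into $H_{\mathrm S}$. Each unit is of one of two types, and we assign a size $|B|$ to its coupling operators.

\head{Finite units:} The unit is any finite-dimensional system, and $\gamma_k$ is any state of full rank. We put $|B|:=\|\gamma_k^{-1}B\gamma_k\|$. Notice that $|B|\ge\|B\|$, because similar operators have the same spectrum. Fermionic units are included. For them all states and Hamiltonians are parity-even, and a term with odd $A$ and $B$ is read as $iAB$.

\head{Bosonic units:} The unit is one mode, with $\gamma_k\propto e^{-\theta_kb_k^\dagger b_k}$, $\theta_k>0$, and $B=gb_k^\dagger+g^*b_k$. We put $|B|^2:=|g|^2e^{\theta_k}\coth(\theta_k/2)$. A squeezed thermal state is included by taking $b_k$ to be the squeezed annihilation operator.

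\medskip
Fix a time $t$. The \emph{weight} of a set $F$ of units is
\begin{equation}
w_F:=\sum_{k\in F}c_k^2,\qquad c_k:=\sum_\nu\int_0^t|B_{k\nu}(s)|\,ds ,
\end{equation}
and $w_{\mathrm B}$ is the weight of the whole bath. With $K_k:=-\ln\gamma_k$, the entropy production is
\begin{equation}
\Sigma:=S[\rho_{\mathrm S}(t)]-S[\rho_{\mathrm S}(0)]+\sum_k\tr\big[(\rho_k(t)-\gamma_k)K_k\big].
\end{equation}
For thermal baths this is $\Delta S_{\mathrm S}-\sum_\alpha Q_\alpha/T_\alpha$, where $Q_\alpha$ is the heat given up by bath $\alpha$ \cite{ELV}. For non-thermal baths it is the expression used in Ref.\,\cite{Li}.

Let $\mathcal P$ be a partition of the units into blocks $F$. The total correlation among the system and the blocks is
\begin{equation}
\mathcal C_{\mathcal P}:=S[\rho_{\mathrm S}(t)]+\sum_{F\in\mathcal P}S[\rho_F(t)]-S[\rho(t)].
\end{equation}
A single block gives the mutual information of Ref.\,\cite{Li}. Blocks of one unit give the correlation of Ref.\,\cite{PE19}.

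Finally, the system exerts the mean forces $a_{k\nu}(s):=\tr[\rho(s)A_{k\nu}(s)]$. Acting alone, they would rotate unit $k$ by
\begin{equation}
u_k:=\mathcal T\exp\Big[-i\int_0^t\sum_\nu a_{k\nu}(s)B_{k\nu}(s)\,ds\Big].
\end{equation}
Write $u_F=\prod_{k\in F}u_k$, $\gamma_F=\bigotimes_{k\in F}\gamma_k$ and $\tilde\rho_F:=u_F^\dagger\rho_F(t)u_F$. The \emph{coherent part} of the entropy production is the amount removed by undoing these rotations:
\begin{equation}
\coh:=\sum_k\tr\big[(\rho_k(t)-\tilde\rho_k)K_k\big].
\end{equation}
It does not depend on the partition.

\subsection{The balance and its error bound}

\head{Theorem 1:} \emph{For every time $t$ and every partition $\mathcal P$,}
\begin{equation}
0\;\le\;\Sigma-\coh-\mathcal C_{\mathcal P}\;\le\;C_0\sum_{F\in\mathcal P}w_F^2\;\le\;C_0\,w_{\mathrm B}\max_{F\in\mathcal P}w_F ,
\label{eq:main}
\end{equation}
\emph{where $C_0$ is a universal constant. One may take $C_0=2\times10^5$.}

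\medskip
The bound does not involve the dimension, the Hamiltonian or the initial state of the system. The total weight $w_{\mathrm B}$ need not be small, because the proof expands only in the coupling to one block and treats the others exactly.

\head{The remainder:} Put $R_F:=D(\tilde\rho_F\|\gamma_F)\ge0$. Since $\tilde\rho_F$ and $\rho_F(t)$ have equal entropy,
\begin{equation}
S[\rho_F(t)]-S[\gamma_F]=\sum_{k\in F}\tr\big[(\tilde\rho_k-\gamma_k)K_k\big]-R_F .
\label{eq:block}
\end{equation}
All terms are finite, since for a bosonic unit the Heisenberg operator $b_k(t)-b_k(0)$ is bounded. Summing over the blocks and using $S[\rho(t)]=S[\rho(0)]$, we obtain
\begin{equation}
\Sigma-\coh-\mathcal C_{\mathcal P}=\sum_{F\in\mathcal P}R_F .
\end{equation}
It remains to prove $R_F\le C_0w_F^2$.

\head{A moment bound:} Fix $F$ and write $\langle\cdot\rangle=\tr[\gamma_F\,\cdot\,]$. A label $\xi=(k,\nu,s)$ with $k\in F$ stands for $B_\xi=B_{k\nu}(s)$, and $\int d\xi$ includes the sums over $k$ and $\nu$. The symbol $\int_{j,l}$ denotes an integral over $n=j+l$ labels, in which the first $j$ times and the last $l$ times are each in a prescribed order. We need the following estimate of Khintchine type.

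\head{Lemma 1:} \emph{On any time interval, let $\hat c_k=\sum_\nu\int|B_{k\nu}(s)|ds$ and $\sum_{k\in F}\hat c_k^2\le w$. For $n\ge1$, a function $|\varphi|\le\eta$ and a bounded operator $O$ on $F$,}
\begin{equation}
\Big|\int_{j,l}\varphi(\xi_1,\dots,\xi_n)\,\langle B_{\xi_1}\cdots B_{\xi_j}\,O\,B_{\xi_{j+1}}\cdots B_{\xi_n}\rangle\Big|
\le\eta\,\frac{(4ew)^{n/2}\sqrt{n!}}{j!\,l!}\,\langle O^\dagger O\rangle^{1/2}.
\end{equation}

To prove this, put $B'=\gamma_F^{-1}B\gamma_F$. By cyclicity of the trace the integral equals $\langle XO\rangle$, where
\[
X=\int_{j,l}\varphi\;B'_{\xi_{j+1}}\cdots B'_{\xi_n}B_{\xi_1}\cdots B_{\xi_j}.
\]
We have $|\langle XO\rangle|^2\le\langle XX^\dagger\rangle\langle O^\dagger O\rangle$. The expectation of each product of $2n$ operators in $XX^\dagger$ factorizes over the units, up to a fermionic sign. A unit that occurs $r$ times contributes at most $\mathfrak m_r$ times the product of the $r$ sizes $|B|$, with $\mathfrak m_r$ as follows.

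For a finite unit we can take $\mathfrak m_1=0$ and $\mathfrak m_r=1$ otherwise, since $B$, $B'$ and $B'^\dagger$ have zero mean and norm at most $|B|$.

For a bosonic unit, $B'$, $B$ and $B'^\dagger$ equal $ge^{u\theta}b^\dagger+g^*e^{-u\theta}b$ with $u=1,0,-1$ respectively. In $XX^\dagger$ the value of $u$ never increases from left to right. With $\bar n=(e^\theta-1)^{-1}$, each Wick contraction is therefore at most
\[
|g||g'|\big[e^{\Delta\theta}\bar n+e^{-\Delta\theta}(\bar n+1)\big]\le|g||g'|\,e^\theta(2\bar n+1),\qquad\Delta\in\{0,1,2\}.
\]
Since $2\bar n+1=\coth(\theta/2)$, we can take $\mathfrak m_r=(r-1)!!$ for even $r$ and $\mathfrak m_r=0$ for odd $r$.

The series $G_k(y)=\sum_r\mathfrak m_ry^r/r!$ equals $e^y-y$ or $e^{y^2/2}$, so in both cases $G_k(y)\le e^{y^2}$ for $y\ge0$. Our upper bound on the integrand is symmetric in the $2n$ labels. Thus the four time orderings give a factor $(j!\,l!)^{-2}$, and the unrestricted integral is $(2n)!$ times the coefficient of $y^{2n}$ in $\prod_kG_k(\hat c_ky)$. All coefficients are non-negative, so this one is at most $y^{-2n}e^{wy^2}$ for any $y>0$. Choosing $y^2=n/w$ gives
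\[
\langle XX^\dagger\rangle\le\frac{\eta^2(2n)!}{(j!\,l!)^2}\Big(\frac{ew}{n}\Big)^n\le\frac{\eta^2(4ew)^n\,n!}{(j!\,l!)^2},
\]
where we used $(2n)!\le4^n(n!)^2$ and $n!\le n^n$. $\;\blacksquare$

\head{Expansion in the coupling to one block:} Let $U_0(s)$ be the exact propagator of $H-\sum_{k\in F}V_k$, which does not act on $F$. Put $A^0_{k\nu}=U_0^\dagger A_{k\nu}U_0$ and $a^0_{k\nu}=\tr[\rho(0)A^0_{k\nu}]$. The full propagator is $U_0(s)W(s)$, where $W$ is generated by $\sum_{k\in F,\nu}A^0_{k\nu}(s)B_{k\nu}(s)$.

We continue $W$ over $t\le s\le2t$ with the generator $-\sum_{k\in F,\nu}a_{k\nu}(2t-s)B_{k\nu}(2t-s)$. Then $W(2t)=u_F^\dagger W(t)$, and for a bounded operator $O$ on $F$ (even, for fermions)
\[
\tr[\tilde\rho_FO]=\tr\big[\rho(0)\,W(2t)^\dagger\,O\,W(2t)\big].
\]
Insert the Dyson series for both factors. Applied to $\rho(0)^{1/2}$ it converges in Hilbert--Schmidt norm: the $A^0$ have norm at most one, a product of $n$ operators $B$ contributes $O(\mathrm{const}^n\sqrt{n!})$, and the time ordering gives $1/n!$.

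Since $\rho(0)$ is a product state, the term of order $(j,l)$ has the form treated in Lemma 1. Its coefficient $\varphi$ is a phase times the expectation of a product of operators $A^0$ and numbers $a$, so $|\varphi|\le1$. On the doubled interval we may take $w=4w_F$. Define
\[
x:=8\sqrt{e\,w_F},\qquad h(x):=\sum_{n\ge2}\frac{x^n}{\sqrt{n!}}.
\]
Because $\sum_{j+l=n}1/(j!\,l!)=2^n/n!$, the terms with $n\ge2$ add up to at most $h(x)\langle O^\dagger O\rangle^{1/2}$.

The term with $n=0$ is $\langle O\rangle$. In each of the two terms with $n=1$, the two halves of the interval combine into one integral over $[0,t]$ with coefficient $\pm i(a^0_{k\nu}-a_{k\nu})$. Let $\eta$ be the supremum of $|a^0_{k\nu}(s)-a_{k\nu}(s)|$ over these labels. Lemma 1 with $w=w_F$ bounds the two terms together by $\frac12\eta x\langle O^\dagger O\rangle^{1/2}$.

Clearly $\eta\le2$, and we also have $\eta\le h(x)$. Indeed, $a_{k\nu}(s)=\tr[\rho(0)W(s)^\dagger A^0_{k\nu}(s)W(s)]$ has the same expansion, with $O=1$ and one more factor $A^0$ in $\varphi$. Its zeroth order is $a^0_{k\nu}(s)$, and its first order vanishes because $\langle B\rangle=0$. Therefore
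\begin{equation}
\big|\tr[(\tilde\rho_F-\gamma_F)O]\big|\le\chi\,\langle O^\dagger O\rangle^{1/2},\qquad
\chi:=h(x)+\frac x2\min\{2,h(x)\}.
\label{eq:chi}
\end{equation}

\head{From expectations to entropy:} Put $Y=\tilde\rho_F-\gamma_F$ and choose $O=Y\gamma_F^{-1}\Pi$, where $\Pi$ is a spectral projection of $\gamma_F$ of finite rank. Both $\tr[YO]$ and $\langle O^\dagger O\rangle$ equal $\tr[Y^2\gamma_F^{-1}\Pi]$, so by Eq.\,(\ref{eq:chi}) this number is at most $\chi^2$. Letting $\Pi$ increase to the identity gives $\tr[\tilde\rho_F^2\gamma_F^{-1}]\le1+\chi^2$.

Let $p_i,|i\rangle$ and $q_j,|j\rangle$ be the eigenvalues and eigenvectors of $\tilde\rho_F$ and $\gamma_F$. Jensen's inequality gives the standard bound
\[
R_F=\sum_{i,j}p_i|\langle i|j\rangle|^2\ln\frac{p_i}{q_j}\le\ln\tr[\tilde\rho_F^2\gamma_F^{-1}]\le\ln(1+\chi^2).
\]
If $x\le1$, then $h(x)\le h(1)x^2\le\frac32x^2$, so $\chi\le\frac94x^2$ and $R_F\le6x^4$. If $x\ge1$, the Cauchy--Schwarz inequality gives $1+\chi\le\sum_{n\ge0}x^n/\sqrt{n!}\le\sqrt2\,e^{x^2}$, so $R_F\le\ln2+2x^2\le6x^4$. Since $6x^4=6\cdot8^4e^2w_F^2\le C_0w_F^2$, Theorem 1 follows. $\;\blacksquare$

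\subsection{Fermionic, bosonic and collisional baths}

In the usual continuum limit, $N$ modes fill a fixed band at fixed positive temperatures, with couplings of order $N^{-1/2}$. For bosons we assume that $N|g_k|^2\coth(\theta_k/2)$ stays bounded, which allows Ohmic spectra. Then $c_k^2=O(t^2/N)$. For blocks of at most $\ell$ modes, Eq.\,(\ref{eq:main}) becomes
\begin{equation}
\Sigma=\mathcal C_{\mathcal P}+\coh+O(t^4\ell/N).
\label{eq:cont}
\end{equation}
The same holds for a spin bath with this scaling. Comparing $\mathcal P$ with the finest partition, we also see that the correlations \emph{inside} all the blocks add up to only $O(t^4\ell/N)$.

\head{Fermionic case:} For tunnel coupling every $A_{k\nu}$ is odd, so $a_{k\nu}=0$ and $\coh=0$. Hence
\begin{equation}
\Sigma=\mathcal C_{\mathcal P}+O(t^4\ell/N),
\end{equation}
whatever the interactions and the driving in the impurity. For $\ell=1$ the difference $\Sigma-\mathcal C_{\mathcal P}$ is the quantity $D_{\mathrm{env}}=\sum_kD(\rho_k\|\gamma_k)$, whose vanishing was conjectured in Ref.\,\cite{PE19}. That work fitted a decay $N^{-0.38}$ over the simulated sizes. We see that the asymptotic decay is at least as fast as $1/N$.

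\head{Bosonic case:} The Heisenberg equation gives $\langle b_k\rangle_t=-i\sum_\nu\int_0^tg_{k\nu}(s)a_{k\nu}(s)ds$, and $u_k$ is the displacement by exactly this amount. Therefore
\begin{equation}
\coh=\sum_k\theta_k\,|\langle b_k\rangle_t|^2 .
\end{equation}
For a thermal bath $\theta_k=\omega_k/T$, so this is the coherently radiated energy divided by the temperature. By Eq.\,(\ref{eq:cont}), the correlation accounts for all of $\Sigma$ in the limit if and only if this energy tends to zero.

\head{Collisional case:} Let identical ancillas meet the system one after another, each for a time $\tau$ and with coupling of order $\tau^{-1/2}$. This is the scaling that leads to a Lindblad equation \cite{Strasberg,Rodrigues}. Now $c_k^2=O(\tau)$ and $w_{\mathrm B}=O(t)$, so
\begin{equation}
\Sigma=\mathcal C_{\mathcal P}+\coh+O(t\,\ell\tau).
\end{equation}
Here the error per unit time is small for all $t$. If the blocks are consecutive, each one arrives uncorrelated with the system and raises $\mathcal C_{\mathcal P}$ by the mutual information it acquires. Thus $\Sigma-\coh$ is non-decreasing in the limit $\tau\to0$.

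\subsection{Dephasing in a bosonic bath}

We now show that Theorem 1 is sharp, using the solvable model of Refs.\,\cite{Li,YouLi}. A qubit has $H_{\mathrm S}\propto\sigma_z$ and $V_k=\sigma_zg_k(e^{i\omega_ks}b_k^\dagger+\mathrm{h.c.})$. For $\sigma_z=\pm1$, mode $k$ is displaced by $\pm\alpha_k$, where $\alpha_k=-ig_k\int_0^te^{i\omega_ks}ds$. With $z=\langle\sigma_z\rangle$,
\[
\Sigma=\Delta S_{\mathrm S}+\sum_k\theta_k|\alpha_k|^2,\qquad\coh=z^2\sum_k\theta_k|\alpha_k|^2 .
\]
For $z=1$ the global state remains a product, and $\mathcal C_{\mathcal P}=0$ for every partition. Nevertheless $\Sigma=\coh$ stays positive in the continuum limit. So the coherent term cannot be omitted.

For $|z|<1$, put $\alpha_F^2=\sum_{k\in F}|\alpha_k|^2$ and measure the quadrature $\sum_{k\in F}(\alpha_k^*b_k+\mathrm{h.c.})/\alpha_F$. In $\gamma_F$ it is a centered Gaussian, with variance $v$ between $1$ and $\max_k\coth(\theta_k/2)$. In $\tilde\rho_F$ it is centered, with variance $v(1+y)$, where $y=4(1-z^2)\alpha_F^2/v$. A measurement cannot increase relative entropy, and a Gaussian has the largest entropy at given variance. Hence
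\begin{equation}
R_F\ge\frac12\big[y-\ln(1+y)\big]\ge\frac{y^2}{4(1+y)} .
\end{equation}
Let the $\theta_k$ lie in a fixed compact subset of $(0,\infty)$, let $w_{\mathrm B}$ be bounded, and take $0<\omega_kt\le\pi$. Then $\frac2\pi|g_k|t\le|\alpha_k|\le|g_k|t$, so $\alpha_F^2$ is comparable to $w_F$. For some $c>0$ independent of $N$ and $\mathcal P$,
\begin{equation}
c\sum_Fw_F^2\;\le\;\Sigma-\coh-\mathcal C_{\mathcal P}\;\le\;C_0\sum_Fw_F^2 .
\end{equation}
In this model the remainder vanishes if and only if the largest block weight does. With $m$ blocks it is at least $c\,w_{\mathrm B}^2/m$, however large the bath.

\subsection{Discussions}

Equation (\ref{eq:block}) and the bound $R_F\le C_0w_F^2$ answer the question raised in Ref.\,\cite{Li} about linearizing the bath entropy. The linearization is valid block by block, after the mean-field rotation has been removed, and the evolved state need not be Gaussian. For the bath as a whole it can fail even at $N=\infty$, because $w_{\mathrm B}$ does not decrease with $N$.

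Counting a coherent displacement of the bath as work is an idea from earlier studies \cite{Bernhardt,Schrauwen}, where it leads to a tighter second law. The entropy balance of a single collision was analysed in Refs.\,\cite{Strasberg,Rodrigues}. Theorem 1 adds that what remains after this subtraction is correlation, and that nothing further can be recovered locally. Indeed, arbitrary unitaries on the blocks can lower $\sum_k\tr[\rho_kK_k]$ by at most $\sum_FD(\rho_F\|\gamma_F)=\coh+\sum_FR_F$.

The bound has limits. The weights grow exponentially with the ratio of bandwidth to temperature, so it is not uniform as $T\to0$. It also does not cover unbounded system operators or direct interactions between different units.

\section{The correlation balance in the hard-sphere gas}

In an isolated gas the parts are the particles. Conservation of the Gibbs entropy shows at once that the correlation grows with the entropy of the \emph{exact} one-particle marginal \cite{Jaynes,Li}. The difficulty is to replace this marginal by the Boltzmann solution. A set of vanishing probability can carry a finite amount of entropy, so convergence in $L^1$ is not enough. In this section we exclude such concentration, for one particle and for groups of particles.

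\subsection{The ensemble and its Boltzmann limit}

Consider spheres of diameter $\varepsilon$ on the unit torus in dimension $d=2$ or $3$. The one-particle phase space is $\Gamma=\mathbb T^d\times\mathbb R^d$, with points $z=(x,v)$. Put $\mu=\varepsilon^{1-d}$, and let $\mathcal D_n\subset\Gamma^n$ be the configurations without overlaps. Given a probability density $f_0$, the gas has $n$ particles with probability $p_n$, and then starts from the density $\rho_n(0)$, where
\begin{equation}
\rho_n(0)=\frac{f_0^{\otimes n}\mathbf 1_{\mathcal D_n}}{Z_n},\qquad p_n=\frac{\mu^nZ_n}{n!\,\mathcal Z}.
\end{equation}
Here $Z_n$ and $\mathcal Z$ are normalizations. The hard-sphere flow carries $\rho_n(0)$ to $\rho_n(t)$, whose $s$-particle marginal is $\rho_{n,s}(t)$. The correlation functions and their normalized versions are
\[
f_s=\mu^{-s}\sum_{n\ge s}p_n\frac{n!}{(n-s)!}\,\rho_{n,s},\qquad \bar f_s=\frac{f_s}{m_s},\qquad m_s=\int f_s .
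\]

Assume that the hard-sphere Boltzmann equation with initial value $f_0$ has a solution $f(t)$ on $[0,T]$, and that for some $A,\beta>0$
\begin{equation}
0\le f(t)\le Ae^{-\beta|v|^2},\qquad|\nabla_xf_0|\le Ae^{-\beta|v|^2},\qquad\nabla_vf_0\in L^1(\Gamma).
\label{eq:hyp}
\end{equation}
The time $T$ is arbitrary. The gas may be far from equilibrium, and $f_0$ may vanish in part of the vessel.

Our one external input is Theorem 1 of Deng, Hani and Ma \cite{DHM2}, which needs only the first two conditions. It gives an exponent $\kappa>0$, depending only on $d$, such that for small $\varepsilon$
\begin{equation}
\big\|f_s(t)-f(t)^{\otimes s}\mathbf 1_{\mathcal D_s}\big\|_{L^1}\le\varepsilon^\kappa,\qquad 0\le t\le T,\quad s\le|\ln\varepsilon|.
\label{eq:DHM}
\end{equation}
We may assume $\kappa\le1$.

\subsection{The entropy of the marginals}

Let $\bar N=\sum_nnp_n$, and let $G$ be the one-particle marginal of $\bar f_s$. The correlation in the whole gas and the correlation in a sample of $s$ particles are
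\begin{equation}
\mathcal C(t):=\sum_np_n\,D\big(\rho_n(t)\,\|\,\bar f_1(t)^{\otimes n}\big),\qquad
\mathcal I_s(t):=sS[G(t)]-S[\bar f_s(t)].
\end{equation}

\head{Theorem 2:} \emph{Assume Eq.\,(\ref{eq:hyp}). There is a constant $C$ such that, for all small $\varepsilon$, all $t\le T$ and all $1\le s\le|\ln\varepsilon|$,}
\begin{gather}
\big|S[\bar f_s(t)]-sS[f(t)]\big|\le Cs^4\varepsilon^{\kappa/2},\qquad0\le\mathcal I_s(t)\le Cs^4\varepsilon^{\kappa/2},\label{eq:few}\\
\Big|\frac{\mathcal C(t)}{\bar N}-\big(S[f(t)]-S[f_0]\big)\Big|\le C\varepsilon^{\kappa/2}.\label{eq:all}
\end{gather}

In the proof, $C$ and $c$ are positive constants independent of $\varepsilon$, $s$ and $t$. We use the same symbol for a density and its measure. Let $M\propto e^{-\beta|v|^2}$ be a probability density on $\Gamma$, so that $f(t)\le aM$ for some $a\ge1$. Overlaps have probability at most $Cs^2\varepsilon^d\le\varepsilon^\kappa$ under $f^{\otimes s}$. With $\delta:=4\varepsilon^\kappa$, Eq.\,(\ref{eq:DHM}) thus gives
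\begin{equation}
|m_s-1|\le\delta/2,\qquad\|\bar f_s-f^{\otimes s}\|_{L^1}\le\delta .
\end{equation}

\head{A priori bounds:} Adding one particle at a time gives $1\ge Z_n/Z_{n-1}\ge1-Cn\varepsilon^d$. For $n\le3\mu$ this ratio is at least $1-C\varepsilon$, so $Z_n\ge e^{-C\varepsilon\mu}$. It follows that $\mathcal Z\ge\frac12e^{\mu-C\varepsilon\mu}$. Now
\[
\bar f_s=\sum_nq_n\rho_{n,s},\qquad q_n=\frac{\mu^{n-s}Z_n}{(n-s)!\,\mathcal Zm_s}\le4e^{C\varepsilon\mu}\,\frac{e^{-\mu}\mu^{n-s}}{(n-s)!}.
\]
Call $n$ \emph{typical} if $\mu/2\le n\le2\mu$. By the Poisson tail bound, the other values have total weight at most $e^{-c\mu}$. The flow conserves volume and energy, so $\rho_n(t)\le a^nM^{\otimes n}/Z_n$. Hence
\begin{equation}
\rho_n(t)\le(2a)^nM^{\otimes n}\quad(n\text{ typical}),\qquad\bar f_s(t)\le e^{C\mu}M^{\otimes s}.
\label{eq:apriori}
\end{equation}

\head{Large velocities:} We have $\rho_{n,s}(0)\le f_0^{\otimes s}Z_{n-s}/Z_n$, and so $G(0)\le f_0/m_s$. Both $G$ and $f$ conserve the mean energy, which gives $\int|v|^2(G-f)\le C\delta$ at all times. Since $(f-G)_+\le f$, the Cauchy--Schwarz inequality yields
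\begin{equation}
\int|v|^2|G-f|=\int|v|^2(G-f)+2\int|v|^2(f-G)_+\le C\sqrt\delta .
\label{eq:energy}
\end{equation}

\head{One-particle concentration:} Shift all particles by the same vector $h\in\mathbb R^{2d}$. This preserves $\mathcal D_n$, so for typical $n$ it changes $\rho_n(0)$ in $L^1$ by at most
\[
n|h|\,\|\nabla f_0\|_{L^1}\,Z_{n-1}/Z_n\le C\mu|h| .
\]
By Galilean invariance, a shift $(y,u)$ at time $t$ is a shift $(y-tu,u)$ at time $0$, however many collisions have occurred. Therefore $\|\rho_{n,1}(t,\cdot+h)-\rho_{n,1}(t)\|_{L^1}\le C\mu|h|$.

Average over $h$ in a cube of side $r\le1$. For a set $B$ of Lebesgue measure $|B|$ this gives $\rho_{n,1}(B)\le C\mu r+|B|r^{-2d}$, and hence $\rho_{n,1}(B)\le C\mu|B|^{1/(2d+1)}$. If $M(B)\le e^{-\ell}$, the part of $B$ with $2\beta|v|^2\le\ell$ has Lebesgue measure at most $Ce^{-\ell/2}$. As $2d+1\le7$, we get
\begin{equation}
\rho_{n,1}(B)\le C\mu e^{-\ell/14}+\rho_{n,1}\big(2\beta|v|^2>\ell\big).
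\label{eq:one}
\end{equation}

\head{Many-particle concentration:} Galilean shifts say nothing about relative coordinates. For these we use the following general fact, proved in Appendix A.

\head{Lemma 2:} \emph{Let $P$ be a symmetric probability density on $\Gamma^n$, with marginals $P_k$, and suppose $P\le e^{bn}M^{\otimes n}$ with $b\ge1$. Put $\omega(\ell)=\sup\{P_1(B):M(B)\le e^{-\ell}\}$. If $k\le n/4$ and $M^{\otimes k}(E)\le e^{-L}$ with $L>0$, then}
\begin{equation}
P_k(E)\le k\,\omega(L/k)+C_b\,k^4/L^2 ,
\end{equation}
\emph{where $C_b$ depends only on $b$.}

\medskip
An entropy bound alone would give a decay $1/L$. The point of the lemma is that $1/L^2$ is integrable.

Take $k=1$ or $k=s$, let $H$ be the $k$-particle marginal of $\bar f_s(t)$, and put $p=H/M^{\otimes k}$. The set $\{p>e^L\}$ has $M^{\otimes k}$-measure at most $e^{-L}$. Apply Lemma 2 and Eq.\,(\ref{eq:one}) to each typical $\rho_n(t)$, and sum with the weights $q_n$:
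\[
H(p>e^L)\le e^{-c\mu}+Ck\mu e^{-L/(14k)}+\frac{Ck^4}{L^2}+k\,G\big(2\beta|v|^2>L/k\big).
\]
By Eq.\,(\ref{eq:apriori}) the left side vanishes for $L>C\mu$. We integrate from $L_0:=\delta^{-1/2}$ up to that value. The first two terms give less than any power of $\varepsilon$, and the third gives at most $Ck^4\sqrt\delta$. The fourth gives at most $k^2\int(2\beta|v|^2-L_0/k)_+G$, which is at most $Ck^2\sqrt\delta$ by Eq.\,(\ref{eq:energy}) and $f\le aM$. Thus
\begin{equation}
\int H\,(\ln p-L_0)_+=\int_{L_0}^\infty H(p>e^L)\,dL\le Ck^4\sqrt\delta .
\label{eq:tail}
\end{equation}

\head{Comparison of the entropies:} Put $q=(f/M)^{\otimes k}$. Then $\int|p-q|M^{\otimes k}\le\delta$, and $q\le a^k\le e^{L_0}$ for small $\varepsilon$. We split
\[
p\ln p=\min(p\ln p,0)+p\min\{(\ln p)_+,L_0\}+p(\ln p-L_0)_+ .
\]
The first function changes by at most $|p-q|^{1/2}$ between $p$ and $q$, because $\int_0^1(1+\ln u)^2du=1$. The second has Lipschitz constant $L_0+1$. The third vanishes at $q$, and at $p$ it is controlled by Eq.\,(\ref{eq:tail}). Therefore
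\[
\Big|\int(p\ln p-q\ln q)M^{\otimes k}\Big|\le\sqrt\delta+(L_0+1)\delta+Ck^4\sqrt\delta .
\]
Since $S[H]=-\int(p\ln p)M^{\otimes k}-k\int G\ln M$, Eq.\,(\ref{eq:energy}) now gives $|S[H]-kS[f]|\le Ck^4\sqrt\delta$. The cases $k=s$ and $k=1$, together with subadditivity, prove Eq.\,(\ref{eq:few}).

Finally, $\sum_nnp_n\rho_{n,1}=\bar N\bar f_1$, so $\mathcal C(t)=\bar NS[\bar f_1(t)]-\sum_np_nS[\rho_n(t)]$. The last sum is conserved. At $t=0$, replacing $\bar f_1$ by $f_0$ in the definition of $\mathcal C$ adds $\bar ND(\bar f_1\|f_0)\ge0$, and hence
\[
0\le\mathcal C(0)\le-\sum_np_n\ln Z_n\le C\varepsilon\mu+e^{-c\mu}.
\]
For $n>3\mu$ we used $-Z_n\ln Z_n\le1$. As $\bar N=\mu m_1$, Eq.\,(\ref{eq:all}) follows from Eq.\,(\ref{eq:few}) with $s=1$ at the times $0$ and $t$. $\;\blacksquare$

\subsection{The \emph{H}-theorem and velocity reversal}

By the \emph{H}-theorem, $S[f(t)]$ does not decrease. Thus $\mathcal C(t)/\bar N$ is non-decreasing up to $O(\varepsilon^{\kappa/2})$, as proposed in Ref.\,\cite{Li}.

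Reversing all velocities at time $t$ changes neither $\mathcal C$ nor $\mathcal I_s$. In the reversed state, the mutual information of a random pair therefore tends to zero, and so does the correlation of $|\ln\varepsilon|$ random particles. Yet the subsequent motion lowers the one-particle entropy by $S[f(t)]-S[f_0]+o(1)$. Vanishing few-body mutual information is thus not sufficient for molecular disorder.

\head{Remark:} The link between Boltzmann's entropy production and microscopic correlations has long been discussed; see Ref.\,\cite{BGSS} and the references there. On Lanford's short interval, uniform pointwise bounds on $f_s$ already exclude concentration for fixed $s$. The closest recent work is that of Wang and Li \cite[Appendices B and C]{WangLi}. They relate the entropy production of hard spheres to the information lost under independent sampling, and they also consider optimal sampling and small samples. Only part of those appendices was available to us, and we claim no priority for the leading order of Eq.\,(\ref{eq:all}). The contribution of this section is the quantitative estimate (\ref{eq:few}), for all data satisfying Eq.\,(\ref{eq:hyp}) and on the whole interval $[0,T]$. The restriction $s\le|\ln\varepsilon|$ is inherited from Eq.\,(\ref{eq:DHM}).

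\section{Summary}

We have determined when entropy production is correlation production for an open system coupled to independent units. The balance is $\Sigma=\mathcal C_{\mathcal P}+\coh$, with a non-negative remainder of order at most $\sum_Fw_F^2$, and this order is attained. It requires no weak-coupling, Markovian or Gaussian approximation for the system. It proves the conjecture of Ptaszy\'nski and Esposito for interacting fermionic impurities, and supplies the missing term for bosonic, spin and collisional baths.

For hard spheres, the correlation per particle follows Boltzmann's entropy increase with a power-law error while the kinetic solution stays regular. In both settings the correlation is invisible in small groups. For the bath we have shown this for all blocks of $o(N)$ modes. For the gas we have shown it for samples of logarithmic size, and we leave open the extension to all samples of size $o(\bar N)$ at long times.

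\appendix
\section{A tail bound for exchangeable particles}

Here we prove Lemma 2. Probabilities refer to $(z_1,\dots,z_n)$ distributed according to $P$.

\head{Random small sets:} Let $U\subset\Gamma$ be determined by the particles in a fixed index set $I$, with $|I|\le n/2$, and suppose that always $M(U)\le e^{-\lambda}$. Let $X$ count the particles outside $I$ that lie in $U$. Under $M^{\otimes n}$, a union bound over subsets shows that $X\ge x$ has probability at most $2^ne^{-\lambda x}$. Under $P$ we therefore have
\[
\Pr\big[\lambda X\ge(b+1)n+y\big]\le e^{-y}\quad(y\ge0),\qquad(\mathbb EX^2)^{1/2}\le(b+3)n/\lambda .
\]
Put $b'=2(b+3)$ and $n'=n-|I|\ge n/2$. By symmetry, for distinct $i,j\notin I$,
\begin{equation}
\Pr[z_i\in U]=\frac{\mathbb EX}{n'}\le\frac{b'}{\lambda},\qquad
\Pr[z_i,z_j\in U]=\frac{\mathbb E[X(X-1)]}{n'(n'-1)}\le\frac{\mathbb EX^2}{n'^2}\le\frac{b'^2}{\lambda^2}.
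\label{eq:count}
\end{equation}

\head{Sets thin in two directions:} Let $B\subset\Gamma^r$ with $2\le r\le n/4$. Write its points as $(x,y,w)$, where $x,y\in\Gamma$ are two of the particles. Suppose every section of $B$ in $x$, and every section in $y$, has $M$-measure at most $e^{-\ell}$. We claim that
\begin{equation}
P_r(B)\le C_b/\ell^2 .
\label{eq:thin}
\end{equation}
This is trivial for $\ell<6$. For $\ell>2bn$ it follows from $P_r(B)\le e^{bn-\ell}\le e^{-\ell/2}$.

In the remaining range, take $m=\lfloor\ell/(8b)\rfloor\le n/4$ further particles $u_1,\dots,u_m$, and define
\[
U(u)=\{z:(z,u,w)\in B\ \text{or}\ (u,z,w)\in B\},\qquad U=\bigcup_{j\le m}U(u_j).
\]
A union of at most $m+1$ sets $U(\cdot)$ has $M$-measure at most $2\ell e^{-\ell}\le e^{-\ell/2}$, and is determined by at most $n/2$ particles. If $(x,y,w)\in B$, then one of three events occurs:
\[
x,y\in U;\qquad x\in U(y)\setminus U;\qquad y\in U(x)\setminus U .
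\]
By Eq.\,(\ref{eq:count}), the first has probability at most $4b'^2/\ell^2$.

For the second we use a leave-one-out argument. For each of the $m+1$ particles $y,u_1,\dots,u_m$, consider the event that its set $U(\cdot)$ contains $x$ and the other $m$ sets do not. These events are disjoint and equally probable, and each implies $x\in U\cup U(y)$. By Eq.\,(\ref{eq:count}), each has probability at most $2b'/[(m+1)\ell]\le16bb'/\ell^2$. The third event is treated in the same way. This proves Eq.\,(\ref{eq:thin}).

\head{General sets:} Put $\ell=L/k$. For a non-empty interval $J\subset\{1,\dots,k\}$, let $e_J(z_J)$ be the average of $\mathbf 1_E$, with respect to $M$, over the variables outside $J$. Define
\[
E_J=\big\{e_J\ge e^{-\ell(k-|J|)}\big\}.
\]
For the full interval, $E_J=E$. Hence every point of $E$ belongs to $E_J$ for some minimal interval $J$.

If $|J|=1$, Markov's inequality gives $M(E_J)\le e^{-L+\ell(k-1)}=e^{-\ell}$. These intervals contribute at most $k\,\omega(\ell)$.

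If $J$ has endpoints $i<j$, the point lies in $E_J\setminus(E_{J\setminus\{i\}}\cup E_{J\setminus\{j\}})$. The average of $e_J$ over $z_i$ is $e_{J\setminus\{i\}}$. By Markov's inequality, every non-empty section of this set in $z_i$ has measure at most $e^{\ell(k-|J|)}e_{J\setminus\{i\}}\le e^{-\ell}$. The same holds for $z_j$, so Eq.\,(\ref{eq:thin}) applies. There are fewer than $k^2$ such intervals, and together they contribute at most $C_bk^2/\ell^2=C_bk^4/L^2$. $\;\blacksquare$

\end{document}
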